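\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ad}{ad}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\W}{\mathcal W}

\title{On nil values of multilinear commutators in Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a multilinear commutator and $L$ a Lie algebra over an infinite field of characteristic $p>0$. We prove that if all $w$-values in $L$ are ad-nilpotent of index at most $n$, then every element of the verbal ideal $w(L)$ is ad-nilpotent of index bounded in terms of $p$, $n$ and $w$. Neither finite generation nor solubility is assumed, and the statement is false in characteristic zero. This settles the Lie algebra form of a question of Detomi, Morigi and Shumyatsky on profinite groups whose $w$-values have finite order. The question for groups remains open. We also disprove two conjectures that were stated together with it.
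\end{abstract}
\maketitle

\section{Introduction}

A multilinear commutator is a bracketing $w=w(x_1,\dots,x_m)$ of distinct variables. It can be evaluated both in groups and in Lie algebras. In a Lie algebra $L$ the $w$-values span an ideal $w(L)$, called the verbal ideal. The basic examples are the derived words
$$\de_0=x_1,\qquad \de_k=[\de_{k-1},\de_{k-1}],$$
where the two halves involve disjoint sets of variables. Thus $\de_k(L)=L^{(k)}$. An element $x\in L$ is ad-nilpotent of index at most $n$ if $(\ad x)^n=0$ on $L$. The algebra is $n$-Engel if this holds for every $x$. In characteristic $p$, bounded ad-nilpotency plays the role that bounded order plays in $p$-groups.

Zelmanov \cite{Z1} showed that periodic profinite groups are locally finite, and Peng and Yang \cite{PY} have recently shown that they have finite exponent. It is natural to impose periodicity only on the values of a word. Detomi, Morigi and Shumyatsky \cite{DMS} obtained the following result.
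\bigskip

{\it If the values of a multilinear commutator $w$ in a virtually soluble profinite group $G$ are of finite order, then the closed verbal subgroup $w(G)$ is of finite exponent.}
\bigskip

They asked whether $w(G)$ remains locally finite when virtual solubility is not assumed (see also \cite{AS,KS}). Applied to Cartesian products, a positive answer would bound the exponent of $w(G)$ in terms of $w$ and $e$, for all finite groups $G$ with the law $w^e=1$.

The difficulty is that an element of $w(G)$ may be a product of arbitrarily many $w$-values. Lie methods, as used for example in \cite{Sh}, control a subgroup generated by a given number of values, but the bounds grow with that number. They rest on the following theorem of Zelmanov \cite{Z2}.
\bigskip

{\it A Lie algebra that satisfies a polynomial identity and is generated by finitely many elements, all commutators in which are ad-nilpotent, is nilpotent.}
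\bigskip

Here the generators count as commutators of length one. We show that for Lie algebras the dependence on the number of values can be removed.

\begin{theorem}\label{A}
Let $w$ be a multilinear commutator and $L$ a Lie algebra over a field of characteristic $p>0$ with more than $n$ elements. Suppose that all $w$-values in $L$ are ad-nilpotent of index at most $n$. Then every element of $w(L)$ is ad-nilpotent of index bounded in terms of $p$, $n$ and $w$ only.
\end{theorem}

The next theorem is the direct counterpart of the question from \cite{DMS}. It assumes no bound on the indices, and it concerns the closed ideal.

\begin{theorem}\label{B}
Let $w$ be a multilinear commutator and $L$ an inverse limit of finite-dimensional Lie algebras over an uncountable field of positive characteristic. If all $w$-values in $L$ are ad-nilpotent, then there exists $N$ such that $(\ad x)^N=0$ for every $x$ in the closure of $w(L)$.
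\end{theorem}

Theorem \ref{A} fails in characteristic zero, even for soluble algebras. Let $E$ be the Grassmann algebra over $\mathbb Q$ on generators $e_1,e_2,\dots$, and let $L$ be the split extension of the regular module $E$ by the Lie algebra of $E$. Commutators in $E$ are central and have square zero, so every commutator in $L$ is ad-nilpotent of index at most $3$. However, $e_1e_2+\dots+e_{2r-1}e_{2r}$ lies in $[L,L]$ and has nonzero $r$th power.

The closest results known to us concern associative algebras. Kemer \cite{Ke} proved that a PI-algebra of characteristic $p$ satisfies the standard and the symmetric identities. Samoilov \cite{Sa} proved, under a restriction on $p$, that the radical of a relatively free algebra is nil of bounded index. That theory relies on Capelli identities, which need not hold in Lie algebras. We work instead with the eigenvalues of a single inner derivation. One idea that we do borrow is that of Razmyslov and Zubrilin (see \cite{Zu}): a maximal nonvanishing alternating expression gives rise to commuting scalars.

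For groups we obtain a consequence at the level of the Lie algebra $L_p(G)$ associated with the dimension subgroups of $G$ in characteristic $p$.

\begin{theorem}\label{C}
Let $w$ be a multilinear commutator and $G$ a group with the law $w^p=1$, where $p$ is a prime. Then every element of $w(L_p(G))$ is ad-nilpotent of index bounded in terms of $p$ and $w$ only.
\end{theorem}

We stress that we have not answered the question for groups. Our proof repeatedly uses the fact that the $N$th power of a sum is determined by the subsums with at most $N$ terms, and we know no substitute for this in a group. We also do not know whether Theorem \ref{A} holds over small finite fields. The proof gives no explicit bounds.

Two conjectures accompany the question in \cite{DMS}, and they are repeated as problems in \cite{AS}. They predict that if the $w$-values of a profinite group $G$ are covered by countably many subgroups of exponent dividing $e$, or of rank at most $r$, then $w(G)$ has an open subgroup with the same property. A short example shows that both fail.

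\begin{proposition}\label{D}
There is a profinite group $G$ whose commutators are covered by seven subgroups of exponent $7$, while no open subgroup of $G'$ has exponent $7$. The same holds with ``rank $6$'' in place of ``exponent $7$''.
\end{proposition}

Section 2 collects the tools concerning commutators and eigenvalues. The results above are proved in Section 3.

\section{Commutators and eigenvalues}

From now on $F$ is the algebraic closure of $\Fp$ and Lie algebras are taken over $F$. An algebra over a larger field is also regarded as an $F$-algebra. The letters $q$ and $Q$, with or without indices or primes, denote powers of $p$. Operators act on the right and long commutators are left-normed. If $\partial$ is a derivation, then so is $\partial^q$.

Since $F$ is infinite, the multihomogeneous components of an identity are identities, and varieties are closed under extension of scalars. The values of any Lie polynomial $f$ span an ideal, because $[f(a_1,\dots,a_m),b]$ is the coefficient of $t$ in $f(a_1+t[a_1,b],\dots,a_m+t[a_m,b])$. We will often use the following observation.
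\begin{equation}\label{star}
\parbox{.85\textwidth}{If $f(y)$ is homogeneous of degree $d$ in $y$, then each coefficient of the polynomial $f(\sum t_iy_i)$ in the $t_i$ involves at most $d$ of the $y_i$.}
\end{equation}

Let $\mathcal N(k,n)$ be the variety of Lie algebras in which all $\de_k$-values are ad-nilpotent of index at most $n$. Note that the set of $\de_k$-values is closed under commutators and scalar multiples.

\begin{lemma}\label{few}
For all $k,n,r$ there exists $\nu$ with the following property. If $y_1,\dots,y_r$ are $\de_k$-values in an algebra $L\in\mathcal N(k,n)$, then every product of $\nu$ operators taken from $\ad y_1,\dots,\ad y_r$ is zero.
\end{lemma}

\begin{proof}
We may take $L$ to be free of countable rank in $\mathcal N(k,n)$ and the $y_i$ to be values on disjoint sets of free generators. By Zelmanov's theorem the $y_i$ generate a nilpotent subalgebra. This subalgebra has a finite basis $b_1,\dots,b_s$ consisting of commutators in the $y_i$. The associative algebra generated by the $\ad y_i$ is spanned by the products $(\ad b_1)^{e_1}\cdots(\ad b_s)^{e_s}$ with all $e_i<n$. It is thus finite-dimensional and positively graded, hence nilpotent.
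\end{proof}

Let $h(a_1,\dots,a_m)$ be a multilinear Lie polynomial and $\partial$ a derivation. For $P=\sum c_ez_1^{e_1}\cdots z_m^{e_m}\in F[z_1,\dots,z_m]$ we write
$$P_\partial h=\sum c_e\,h(a_1\partial^{e_1},\dots,a_m\partial^{e_m}).$$
If $P_\partial h$ vanishes for all $a_i$, then the same holds for every multiple of $P$. If the coefficients of $P$ lie in $\Fp$, then $P_{\partial^q}h=(P^q)_\partial h$.

Let $\De_m=\det(z_i^{p^{j-1}})_{1\le i,j\le m}$ be the Moore determinant. It is the product of the nonzero linear forms over $\Fp$ in $z_1,\dots,z_m$, taken up to scalars. Hence $\De_m(\alpha_1,\dots,\alpha_m)\ne0$ exactly when the $\alpha_i$ are linearly independent over $\Fp$.

Let $L$ be a Lie algebra over an algebraically closed field $K\supseteq F$ and let $x\in L$. We call the pair $(L,x)$ {\it $Q$-split} if $(\ad x)^Q$ is diagonalizable. Its eigenspaces then form a grading $L=\bigoplus_{\alpha\in K}L_\alpha$. Elements of $L_\alpha$ are said to have weight $\alpha$, and $a_\alpha$ denotes the component of $a$ in $L_\alpha$. We have $x\in L_0$, and $L_\alpha\subseteq[L,x]$ for $\alpha\neq0$. The {\it rank} of a family of weights is the dimension of its span over $\Fp$.

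The next lemma allows us to verify identities in split pairs only.

\begin{lemma}\label{split}
Let $\mathcal V$ be a variety and $f(\partial;a_1,\dots,a_m)$ a Lie polynomial in the symbols $a_i\partial^j$. Suppose that, for all large $Q$, the expression $f((\ad x)^Q;a_1,\dots,a_m)$ vanishes on every $Q$-split pair $(L,x)$ with $L\in\mathcal V$. Then it is an identity of $\mathcal V$ for all large $Q$.
\end{lemma}

\begin{proof}
We may assume that $f$ is homogeneous, of degree $d_i$ in $a_i$. Let $A$ be the free algebra of $\mathcal V$ on $x,a_1,\dots,a_m$ and put $D=\ad x$. Let $M$ be the span of the monomials having degree $d_i$ in each $a_i$ and any degree in $x$. It suffices to find a quotient $L$ of a scalar extension of $A$ such that $M$ embeds in $L$ and $(L,x)$ is $Q$-split for all large $Q$.

Put $d=\sum d_i$ and $T=F[z_1,\dots,z_d]$, with one variable for each occurrence of a letter $a_i$. Let $H$ be the space of multilinear Lie polynomials in $d$ variables. Evaluating $P_Dh$ at the letters $a_i$, with repetitions, gives a surjection $T\otimes H\to M$.

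Let $T_0\subseteq T$ be generated by the elementary symmetric polynomials in the variables attached to one and the same letter. Consider the endomorphism of $A$ that sends $a_i$ to $a_i+t\,a_iD$ and fixes the other generators. It corresponds to multiplication by $\prod(1+tz_l)$, the product being over the occurrences of $a_i$. So the kernel of our surjection is a $T_0$-submodule, and $M$ is a finitely generated $T_0$-module.

Take a primary decomposition $0=\bigcap M_j$ in $M$, with primes $\mathfrak p_j$. Let $K\supseteq F$ be an algebraically closed field containing the residue fields of all the $\mathfrak p_j$, and let $\mathfrak m_j$ be the kernel of the resulting map $T_0\otimes K\to K$. The module $M/M_j$ embeds in its localization $X_j$ at $\mathfrak p_j$, which has finite length. By faithful flatness $X_j$ embeds in the localization $Y_j$ of $(M/M_j)\otimes K$ at $\mathfrak m_j$. By Krull's intersection theorem and finiteness of length, $X_j\cap\mathfrak m_j^eY_j=0$ for large $e$. Hence the ideal $\mathfrak a=\prod\mathfrak m_j^e$, which has finite codimension, satisfies $M\cap\mathfrak a(M\otimes K)=0$.

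Choose a nonzero $\chi\in K[z]$ such that $\chi(z_l)\in\mathfrak a(T\otimes K)$ for all $l$. Let $L$ be the quotient of $A\otimes K$ by the ideal generated by the elements $a_i\chi(D)$. This ideal meets $M\otimes K$ inside $\mathfrak a(M\otimes K)$, so $M$ embeds in $L$. If $Q\geq\deg\chi$, then $L$ is generated by eigenvectors of the derivation $D^Q$. Therefore $(L,x)$ is $Q$-split.
\end{proof}

\begin{lemma}\label{rebracket}
Let $(L,x)$ be $Q$-split and $\Lambda$ an additive subgroup of $K$. Let $u$ be a Lie monomial in homogeneous elements, at least one of which has weight outside $\Lambda$. If the weight of $u$ is in $\Lambda$, then $u$ is a sum of commutators $[v,v']$ of the same weight as $u$, where $v$ and $v'$ are homogeneous with weights outside $\Lambda$.
\end{lemma}

\begin{proof}
Write $u=[u_1,u_2]$. If the weight of $u_1$ is outside $\Lambda$, we are done. Otherwise both factors have weights in $\Lambda$, and by induction one of them, say $u_1$, is a sum of such commutators. Now use $[[v,v'],u_2]=[[v,u_2],v']+[v,[v',u_2]]$.
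\end{proof}

Fix an integer $R\ge1$. For a derivation $\partial$ of $L$, let $S_R(\partial)$ be the span of the elements
$$\De_R(z_1,\dots,z_R)_\partial\,h(a_1,\dots,a_m),$$
where $R\le m\le 2p^R$, $h$ is any multilinear monomial and $a_i\in L$. This subspace need not be an ideal, but it is close to being one.

\begin{lemma}\label{tail}
There is a power $c$ of $p$, depending only on $p$ and $R$, such that $S_R(\partial^c)+[S_R(\partial^c),L]\subseteq S_R(\partial)$ for all $L$ and $\partial$.
\end{lemma}

\begin{proof}
The inclusion $S_R(\partial^c)\subseteq S_R(\partial)$ holds for every power $c$ of $p$. So it suffices to consider one of the finitely many monomials $g$ of length $m=2p^R+1$. The polynomials $P$ such that $P_\partial g$ always lies in $S_R(\partial)$ form an ideal $\mathfrak b$, and we must show that $\mathfrak b$ contains a power of $\De_R$. By the Nullstellensatz it is enough to find, for each $\alpha\in F^m$ of rank at least $R$, some $P\in\mathfrak b$ with $P(\alpha)\neq0$.

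If $\alpha$ has rank exactly $R$, then some coordinate $\alpha_l$ occurs at least three times. If the rank is larger, choose $l$ arbitrarily. By the Leibniz rule $g$ is a signed sum of monomials $g_j$ of length $m-1$ in $[a_j,a_l]$ and the $a_i$ with $i\ne j,l$. By the choice of $l$, the family consisting of $\alpha_j+\alpha_l$ and the $\alpha_i$ with $i\neq j,l$ still has rank at least $R$. So there is a Moore determinant $P_j$ in $R$ of the forms $z_j+z_l$ and $z_i$ such that $P_j(\alpha)\ne0$. As $\partial$ is a derivation, $(P_j)_\partial g_j\in S_R(\partial)$, and the same holds for all multiples of $P_j$. Take $P=\prod P_j$.
\end{proof}

For an ideal $I$ of $L$, let $\widehat I$ be the span of the operators $(\ad b)^{q}$ on $L$, where $b\in I$ and $q\geq1$. For any derivation $z$ we have
\begin{equation}\label{hat}
[(\ad b)^q,z]=\ad\bigl(bz(\ad b)^{q-1}\bigr).
\end{equation}
Hence $[\widehat I,\widehat I]\subseteq\ad[I,I]$ and $\widehat I$ is an ideal of $\widehat L$. Jacobson's formula \cite[Chapter V]{J} says that $(z+z')^p-z^p-z'^p$ is a linear combination of commutators of length $p$ in $z$ and $z'$. It follows that $\widehat I$ is closed under $p$th powers.

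\section{Proofs of the main results}

Call a Lie algebra {\it poly-Engel} if it has a finite series of ideals whose factors are $N$-Engel for some $N$. Call a variety poly-Engel if its free algebra of countable rank is so. Most of the work goes into the following proposition.

\begin{proposition}\label{poly}
The variety $\mathcal N(k,n)$ is poly-Engel for all $k$ and $n$.
\end{proposition}

Let $E_N(L)$ be the span of the elements $y(\ad x)^N$ with $x,y\in L$, and let $E_N^s$ denote the $s$-fold iterate of $E_N$. By \eqref{star} and induction on $s$, the ideal $E_N^s(L)$ is spanned by the values of finitely many polynomials, which do not depend on $L$. A variety is poly-Engel exactly when, for some $N$ and $s$, these polynomials are identities of it.

Suppose that Proposition \ref{poly} is false. By Zorn's lemma, applied to ideals of identities, $\mathcal N(k,n)$ contains a variety $\W$ which is minimal subject to not being poly-Engel. We keep $\W$ fixed until the proposition is proved. Let $A$ be its free algebra of countable rank. We redefine $k$ to be the least integer such that $\W\subseteq\mathcal N(k,n)$ for some $n$. Then $k\geq1$.

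\begin{lemma}\label{perfect}
Every identity of a nonzero fully invariant ideal $I$ of $A$ is an identity of $\W$. In particular this applies to $I=A^{(k)}$.
\end{lemma}

\begin{proof}
By minimality $A/I$ is poly-Engel. If $I$ generated a proper subvariety of $\W$, then $I$ would be poly-Engel, and hence so would $A$. Finally $A^{(k)}\neq0$, because soluble algebras are poly-Engel.
\end{proof}

In what follows $x$ is a variable and $D=\ad x$. We first show that, in $\W$, no monomial is forced to vanish on elements of independent weights.

\begin{lemma}\label{many}
Let $h$ be a multilinear monomial of length $m$. Then there is no $Q$ for which $(\De_m)_{D^Q}h=0$ is an identity of $\W$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ the lemma says that $\W$ is not Engel. Up to sign and the names of the variables, a monomial of length $m+1$ has the form $h'=h([a_1,a_{m+1}],a_2,\dots,a_m)$. Suppose that
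\begin{equation}\label{hyp}
(\De_{m+1})_{D^q}h'=0
\end{equation}
is an identity of $\W$. We will derive an identity of the same kind for $h$. Put
$$\Theta(z_1,\dots,z_m;z)=\prod_{0\neq c\in\Fp^m}(z-c_1z_1-\dots-c_mz_m).$$

Let $(L,x)$ be $Q$-split, with $L\in\W$ and $Q\geq q$, and write $\partial=D^Q$. Fix $\Fp$-independent elements $\alpha_1,\dots,\alpha_m$ of $K$ and let $\Lambda$ be their span over $\Fp$. Set
$$B=\{a\in L_{\alpha_1}\mid h(a,L_{\alpha_2},\dots,L_{\alpha_m})=0\}.$$
By the Leibniz rule $[B,L_0]\subseteq B$, so $V=L_{\alpha_1}/B$ is an $L_0$-module. We establish three facts about $V$.

\smallskip
(a) {\it For $b,b'\in L_0$, the operators $(\ad b)^q$ and $\ad b'$ commute on $V$.}

Let $W=L_{\alpha_1}\otimes\dots\otimes L_{\alpha_m}\otimes L_0$ and regard $h'$ as a linear map on $W$. Let $C_i$ be the operator on $W[[t]]$ given by $(\ad(x+tb))^q$ acting on the $i$th tensor factor. By \eqref{hyp}, applied to $x+tb$, the map $h'$ annihilates the image of $\De_{m+1}(C_1,\dots,C_{m+1})$.

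This operator is the product of $C_{m+1}$ and of commuting factors $\sum_{i=1}^{m+1}c_iC_i$, with $c_i\in\Fp$ and $(c_1,\dots,c_m)\neq0$. At $t=0$, the $(Q/q)$th power of such a factor is the nonzero scalar $\sum_{i\le m}c_i\alpha_i$. So these factors are invertible on $W[[t]]$, and $h'$ annihilates the image of $C_{m+1}$. The coefficient of $t^q$ shows that $[L_{\alpha_1},b'(\ad b)^q]\subseteq B$. Since $\ad(b'(\ad b)^q)=[\ad b',(\ad b)^q]$, this proves (a).

\smallskip
Put $\theta(z)=\Theta(\alpha_1,\dots,\alpha_m;z)$, so that $\theta(0)\ne0$. For $y\in L$ write $y^*=y\,\theta(\partial)$.

\smallskip
(b) {\it For all $a,y_1,\dots,y_j\in L$ we have
$$[a,y_1^*,\dots,y_j^*]_{\alpha_1}\equiv\theta(0)^j\,[a_{\alpha_1},(y_1)_0,\dots,(y_j)_0]\pmod B.$$}

Indeed, $y^*=\theta(0)y_0+\sum_{\beta\notin\Lambda}\theta(\beta)y_\beta$. For $\beta\notin\Lambda$ the weights $\alpha_1-\beta,\alpha_2,\dots,\alpha_m,\beta$ are independent, so \eqref{hyp} gives $[L_{\alpha_1-\beta},L_\beta]\subseteq B$. Now (b) follows by induction on $j$.

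\smallskip
(c) {\it There exists $\ell$, independent of $L$, $x$, $Q$ and the $\alpha_i$, such that $(\ad y_0)^\ell=0$ on $V$ for every $y\in L^{(k)}$.}

Write $y=\sum t_iy_i$, where the $y_i$ are $\de_k$-values. Since $\partial$ is a derivation and $\deg\theta<p^m$, each $y_i^*$ is a sum of $\de_k$-values whose number is bounded in terms of $p,k,m$. By Lemma \ref{few} and (b), there is $q'$, independent of all our choices, such that any $q$ of the operators $\ad(y_i)_0$ generate on $V$ an associative algebra that is nilpotent of index at most $q'$.

On $V$ write $(\ad y_0)^q=\sum t^\mu c_\mu$ as a polynomial in the $t_i$. By \eqref{star} we have $c_\mu^{q'}=0$. By (a) the $c_\mu$ commute with the action of $L_0$, and hence with each other. Therefore $(\ad y_0)^{qq'}=\sum t^{q'\mu}c_\mu^{q'}=0$. This proves (c) with $\ell=qq'$.

\smallskip
We now turn these facts into an identity. Consider
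$$g=h([a_1,b_1,\dots,b_\ell],a_2,\dots,a_m).$$
Attach the variable $z_i$ to $a_i$ and the variable $s_j$ to $b_j$. Put $\bar z_1=z_1+s_1+\dots+s_\ell$ and
$$P=\De_m(\bar z_1,z_2,\dots,z_m)\prod_{j=1}^\ell\Theta(\bar z_1,z_2,\dots,z_m;s_j).$$
Let $\Psi(y)$ be the value of $P_\partial g$ at $b_1=\dots=b_\ell=y$. In a $Q$-split pair,
$$\Psi(y)=\sum_\alpha\De_m(\alpha)\,h\bigl([a_1,y^*,\dots,y^*]_{\alpha_1},(a_2)_{\alpha_2},\dots,(a_m)_{\alpha_m}\bigr),$$
where $\alpha$ runs over the independent $m$-tuples and $y^*$ is formed with respect to $\alpha$. By (b) and (c) this is zero for $y\in L^{(k)}$.

Apply Lemma \ref{split} with $y$ a sum of $\ell$ values of $\de_k$ on new variables. It yields $Q$ such that $\Psi(y)=0$, with $\partial=D^Q$, for all such sums in every $L\in\W$. By \eqref{star} the same holds for all $y\in L^{(k)}$.

Finally take $y=x\in L^{(k)}$. As $x\partial=0$, we obtain $(P')_Dh=0$, where
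$$P'=z_1^\ell\bigl(\De_m\cdot\Theta(z_1,\dots,z_m;0)^\ell\bigr)^Q.$$
The polynomial $P'$ divides $\De_m^{Q'}$ for some $Q'$. So $(\De_m)_{D^{Q'}}h=0$ is an identity of $A^{(k)}$, and by Lemma \ref{perfect} it is an identity of $\W$. This contradicts the induction hypothesis.
\end{proof}

Next we show that the presence of many independent weights lowers $k$. Put $r=2^{k-1}$. By Lemma \ref{few} there exists $N$ such that, in $\W$, every sum of $2^r$ values of $\de_k$ is ad-nilpotent of index at most $N$. By the choice of $k$, the polynomial
\begin{equation}\label{lower}
a_0\bigl(\ad\de_{k-1}(y_1,\dots,y_r)\bigr)^N
\end{equation}
is not an identity of $\W$. Replace each $y_i$ by a sum of new variables and consider the multihomogeneous components of the result. Each of them involves at most $rN$ new variables. Among the components that are not identities of $\W$, choose one, $\Pi(a_0;u_1,\dots,u_R)$, with $R$ maximal. Replacing $u_i$ by a sum of two variables produces mixed terms that are components with $R+1$ variables. Hence, in $\W$, {\it the polynomial $\Pi$ is additive in each $u_i$}.

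\begin{lemma}\label{vanish}
There exists $Q_0$ such that $\Pi(a_0;u_1,\dots,u_R)=0$ whenever $L\in\W$, $a_0,x\in L$ and $u_1,\dots,u_R\in S_R(D^{Q_0})$.
\end{lemma}

\begin{proof}
By additivity we may take the $u_i$ among the spanning elements of $S_R(D^{Q_0})$. These have finitely many shapes. So by Lemma \ref{split} we may work in a $Q$-split pair, with $u_i\in S_R(D^Q)$. By additivity again, we may assume that each $u_i$ is a monomial in homogeneous elements whose weights have rank at least $R$.

We treat those $u_i$ that have weight zero one after another. By Lemma \ref{rebracket} and additivity, we may replace $u_i$ by a commutator $[v_i,v_i']$, where $v_i$ and $v_i'$ have weights $\beta_i$ and $-\beta_i$, and $\beta_i$ lies outside the span of the $\beta_j$ already chosen. This is possible because that span has dimension less than $R$. In particular the $\beta_i$ are distinct.

Now consider any linear combination $\sum t_iu_i$. It differs from
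$$\Bigl[\sum t_iv_i,\ \sum v_i'\Bigr],$$
where the sums run over the indices just treated, by a sum of elements of nonzero weight. Such a sum lies in $[L,x]$. Thus every linear combination of the $u_i$ is a sum of two commutators.

If $y_1,\dots,y_r$ are linear combinations of the $u_i$, it follows that $\de_{k-1}(y_1,\dots,y_r)$ is a sum of $2^r$ values of $\de_k$. So \eqref{lower} vanishes for all choices of the coefficients, and therefore its component $\Pi$ vanishes.
\end{proof}

Lemma \ref{vanish} requires one and the same $x$ for all arguments of $\Pi$. We remove this restriction by interpolation.

\begin{proof}[Proof of Proposition \ref{poly}]
Let $c$ be as in Lemma \ref{tail} and write $S_j(x)=S_R(D^{Q_0c^j})$. Then $S_{j+1}(x)+[S_{j+1}(x),L]\subseteq S_j(x)$. Using a new set of variables for each $j\geq1$, put
$$f_j(x)=(\De_R)_{D^{Q_0c^j}}[a_{j1},\dots,a_{jR}]\in S_j(x).$$
Let $e_j$ be $R-1$ times the degree of $f_j$ in $x$. Define integers $m_R,\dots,m_0$ by
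$$m_R=1,\qquad m_{i-1}=\sum_{j=1}^{m_i}(e_j+1),$$
and set $M=m_1$ and $U=[f_M(x),f_{M-1}(x),\dots,f_1(x)]$. A commutator $[b_M,\dots,b_1]$ lies in $S_0(y)$ as soon as $b_j\in S_j(y)$ for a single $j$.

Let $I$ be the fully invariant ideal of $A$ spanned by the values of $U$. The polynomial $U$ has the form $P_Dh$, where $h$ is a monomial of length $MR$ and $P$ divides a power of $\De_{MR}$. So $I\neq0$ by Lemma \ref{many}. We claim that $\Pi$ vanishes on $I$. This will contradict Lemma \ref{perfect}.

By additivity we may assume that each $u_i$ is a value of $U$, say with $x=x_i$. Choose a polynomial $x(t)\in A[t]$ of degree at most $R-1$ that takes all the values $x_1,\dots,x_R$ on $F$. With the other variables fixed, $f_j(x(t))$ has degree at most $e_j$ in $t$. Hence, for any set $X$ of $e_j+1$ scalars, the $j$th factor of $u_i$ is a linear combination of elements of the spaces $S_j(x(\tau))$ with $\tau\in X$.

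Start with a set $T_0\subset F$ of size $m_0$. Suppose that a set $T_{i-1}$ of size $m_{i-1}$ has been chosen. Partition it into subsets $X_1,\dots,X_{m_i}$ with $|X_j|=e_j+1$. For each $j\le m_i$, expand the $j$th factor of $u_i$ using $X_j$. This writes $u_i$ as a sum of elements, each of which lies in $\bigcap_{\tau\in T_i}S_0(x(\tau))$ for some subset $T_i\subseteq T_{i-1}$ of size $m_i$. By additivity we may replace $u_i$ by one of these summands. We then pass to $u_{i+1}$ with the corresponding set $T_i$.

After $R$ steps $T_R$ consists of one scalar $\tau$, and all the $u_i$ lie in $S_0(x(\tau))$. Lemma \ref{vanish} now proves the claim, and with it the proposition.
\end{proof}

\begin{lemma}\label{derived}
Let $L\in\mathcal N(k,n)$ and $J=L^{(k)}$. Then every element of $\widehat J$ is nilpotent of index bounded in terms of $p,k,n$.
\end{lemma}

\begin{proof}
In this proof, bounded means bounded in terms of $p,k,n$. By Proposition \ref{poly} there is a series of ideals $L=I_0\supseteq\dots\supseteq I_s=0$ with $N$-Engel factors, where $s$ and $N$ are bounded.

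By \eqref{hat} and Jacobson's formula, $\widehat J$ is spanned by the operators $(\ad y)^q$, where $y$ is a $\de_k$-value. Let $z=\sum t_iz_i$ be a linear combination of such operators. By \eqref{star} and Lemma \ref{few}, the coefficients of $z^Q$, viewed as a polynomial in the $t_i$, are nilpotent of index bounded in terms of $p,k,n,Q$.

We show by induction on $j$ that there is a bounded $Q$ with $z^Q\in\widehat I_j$ for all $z\in\widehat J$. The case $j=0$ is trivial and the case $j=s$ is the lemma.

Suppose that $z^Q=\sum t^\mu z_\mu$ lies in $\widehat I_j$ for all values of the $t_i$. Then all $z_\mu$ lie in $\widehat I_j$. Choose a bounded $l$ such that $z_\mu^{p^l}=0$ for all $\mu$. Since $[\widehat I_j,\widehat I_j]\subseteq\ad I_j$, applying Jacobson's formula $l$ times gives
$$z^{Qp^l}=\ad b_0+(\ad b_1)^p+\dots+(\ad b_{l-1})^{p^{l-1}},\qquad b_i\in I_j.$$
Apply Lemma \ref{few}, with $k=0$, to the Engel algebra $I_j/I_{j+1}$. It gives a bounded $Q'$ such that $z^{Q'}$ lies in $\widehat I_j$ and annihilates $I_j/I_{j+1}$.

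The coefficients $z'_\mu$ of $z^{Q'}$ have these two properties as well. By \eqref{hat} they commute modulo $\widehat I_{j+1}$. So for a suitable bounded $q'$ we have $z^{Q'q'}\equiv\sum t^{q'\mu}(z'_\mu)^{q'}=0$ modulo $\widehat I_{j+1}$. This completes the induction.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
Substitute linear combinations of elements of $L$ in $(\ad w)^n$. The result has degree at most $n$ in each coefficient, and the field has more than $n$ elements. So the hypothesis survives extension of scalars to the algebraic closure, and we may regard $L$ as an algebra over $F$. Let $w$ have $m$ variables. An easy induction shows that every $\de_m$-value is a $w$-value. Thus $L\in\mathcal N(m,n)$.

To descend from $w(L)$ to $L^{(m)}$ we use the Lie version of the filtration from \cite[Section 2]{DMS}. Let $W_t$ be the ideal spanned by the values $w(a_1,\dots,a_m)$ such that $a_j\in L^{(i_j)}$ for some integers $i_j\geq0$ with $i_1+\dots+i_m\geq t$. Then $W_0=w(L)$ and $W_{m^2}\subseteq L^{(m)}$.

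Take two such values, and let $u$ be one for which $\max i_j$ is the larger. Then $u$ lies in every term of the derived series used for the other value, say $w(a_1,\dots,a_m)$. The formula
$$[w(a_1,\dots,a_m),u]=\sum_j w(a_1,\dots,[a_j,u],\dots,a_m)$$
shows that $[W_t,W_t]\subseteq W_{t+1}$.

So $\widehat W_t/\widehat W_{t+1}$ is abelian, and it is spanned by the images of operators $(\ad y)^{q'}$ with $y$ a $w$-value. Fix $q\geq n$. Then the $q$th power of every element of $\widehat W_t$ lies in $\widehat W_{t+1}$. Hence $(\ad x)^{q^{m^2}}\in\widehat{L^{(m)}}$ for every $x\in w(L)$, and Lemma \ref{derived} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
As a topological vector space, $L$ is a Cartesian product of copies of the ground field. Suppose that the indices of the $w$-values are unbounded. By looking at finite-dimensional quotients we find, for each $j$, a nonzero polynomial $\varphi_j$ in finitely many coordinates of $a=(a_1,\dots,a_m)$ such that $\varphi_j(a)\neq0$ implies $(\ad w(a))^j\neq0$.

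Only countably many coordinates occur in the $\varphi_j$. Assign values to them one at a time, in such a way that every $\varphi_j$ remains a nonzero polynomial. Each step excludes only countably many values, so this can be done. We obtain a $w$-value that is not ad-nilpotent, a contradiction.

Hence Theorem \ref{A} applies. The condition $(\ad x)^N=0$ is closed, so it passes from $w(L)$ to its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Filter $\Fp G$ by the powers of the augmentation ideal. The Lie algebra $L_p(G)$ embeds in the associated graded algebra $\mathcal G$, its homogeneous elements being the leading terms of the elements $g-1$.

Put $X_i=g_i-1$ and expand $(w(g_1,\dots,g_m)-1)^p$ as a series in the $X_i$. Every monomial has degree at least $p$ in each $X_i$. Those having degree exactly $p$ in each $X_i$ add up to $w(X_1,\dots,X_m)^p$, where $w$ is now read as a Lie monomial. By hypothesis the series vanishes on $G$.

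Choose any set of indices $i$, and for each of them replace $g_i$ by a product $g_{i1}\cdots g_{ip}$. Take the alternating sum over all ways of deleting some of the $g_{ij}$. This leaves the monomials that involve every $g_{ij}-1$. Passing to leading terms, we see that the full linearization of $w^p$ in the chosen variables vanishes in $\mathcal G$ on homogeneous elements of $L_p(G)$.

Now substitute in $w^p$ linear combinations, over $F$, of homogeneous elements. In each multihomogeneous component, a given variable either contributes one element $p$ times, or contributes each element fewer than $p$ times. So the component is a scalar multiple of a value of one of the above linearizations, and it vanishes. Therefore $(\ad w)^p=0$ holds in $L_p(G)\otimes F$, and Theorem \ref{A} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
Let $V$ be elementary abelian of order $8$, and let $\chi_1,\dots,\chi_7\colon V\to\{\pm1\}$ be its nontrivial characters. Any two elements of $V$ lie in the kernel of some $\chi_i$.

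Let $U$ be the Cartesian product of countably many copies of the group of upper unitriangular $8\times8$ matrices over $\mathbb F_7$. Let $V$ act on each copy by conjugation with the diagonal matrix whose entries are $1,\chi_1,\chi_1\chi_2,\dots,\chi_1\cdots\chi_7$. This multiplies the $i$th superdiagonal entry by $\chi_i$.

For $G=U\rtimes V$ we have $G'=U$. Every commutator lies in one of the subgroups $U_i$ defined by the vanishing of the $i$th superdiagonal entry in all copies. For a unitriangular matrix $g$, the only entry of $g^7-1=(g-1)^7$ that can be nonzero is the product of the superdiagonal entries of $g$. Thus each $U_i$ has exponent $7$. On the other hand, every open subgroup of $U$ contains one of the copies, and so has elements of order $49$.

For the statement on rank take $G=\mathbb Z_7^7\rtimes V$, where $V$ acts on the $i$th coordinate by $\chi_i$. The commutators lie in the seven coordinate hyperplanes, which have rank $6$. Every open subgroup of $G'=\mathbb Z_7^7$ has rank $7$.
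\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} C. Acciarri and P. Shumyatsky, Coverings of commutators in profinite groups, arXiv:1511.07843.

\bibitem{DMS} E. Detomi, M. Morigi and P. Shumyatsky, On countable coverings of word values in profinite groups, J. Pure Appl. Algebra 219 (2015), 1020--1030.

\bibitem{J} N. Jacobson, Lie Algebras, Interscience, New York, 1962.

\bibitem{Ke} A. R. Kemer, The standard identity in characteristic $p$: a conjecture of I. B. Volichenko, Israel J. Math. 81 (1993), 343--355.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, Words and pronilpotent subgroups in profinite groups, arXiv:1312.2152.

\bibitem{PY} D. Peng and J. Yang, Finite exponent for periodic profinite groups, arXiv:2612.17142.

\bibitem{Sa} L. M. Samoilov, On the radical of a relatively free associative algebra over fields of positive characteristic, Sb. Math. 199 (2008), 707--753.

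\bibitem{Sh} P. Shumyatsky, On groups with commutators of bounded order, Proc. Amer. Math. Soc. 127 (1999), 2583--2586.

\bibitem{Z1} E. I. Zelmanov, On periodic compact groups, Israel J. Math. 77 (1992), 83--95.

\bibitem{Z2} E. I. Zelmanov, Lie algebras and torsion groups with identity, J. Comb. Algebra 1 (2017), 289--340.

\bibitem{Zu} K. A. Zubrilin, Algebras satisfying Capelli identities, Sb. Math. 186 (1995), 359--370.

\end{thebibliography}

\end{document}
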